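\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\SS{\mathcal{S}}
\def\TT{\mathcal{T}}
\def\be{\mathbf{e}}
\def\x{\times}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ent}{Ent}

\title{The Range of Bipartite Swapping for Graph Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P(G,q)$ be the number of proper $q$-colorings of $G$. Zhao proved that $P(G,q)^2\le P(G\x K_2,q)$ when $q\ge(2N)^{2N+2}$, where $N=|V(G)|$, and conjectured that this holds for every $q$. We determine the range of the inequality up to a constant factor. It holds as soon as $q$ is a sufficiently large constant times the maximum degree, also for the antiferromagnetic Potts model. For every $q\ge3$ it fails, by a factor exponential in $N$, on connected $(q+1)$-regular graphs. We also give an irregular counterexample to the conjecture of Sah, Sawhney, Stoner and Zhao that antiferromagnetic models are biclique-maximizing.
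\end{abstract}

\section{Introduction}

\subsection{From independent sets to colorings}

Write $\hom(G,H)$ for the number of homomorphisms from a simple graph $G$ to a graph $H$ that may have loops. Independent sets are one special case, and $P(G,q)=\hom(G,K_q)$ is another. Extending a theorem of Kahn \cite{Kahn} on independent sets, Galvin and Tetali \cite{GT} showed that
\begin{equation}\label{eq:GT}
\hom(G,H)\le\hom(K_{d,d},H)^{N/(2d)}
\end{equation}
for every $H$ and every $N$-vertex, $d$-regular bipartite $G$.

Zhao \cite{Zhao10,Zhao11} reached non-bipartite graphs through the double cover $G\x K_2$, whose vertices are $v_0,v_1$ for $v\in V(G)$ and whose edges are $u_0v_1,u_1v_0$ for $uv\in E(G)$. In his terminology, $H$ is \emph{GT} if \eqref{eq:GT} holds for all regular $G$, and \emph{strongly GT} if
\begin{equation}\label{eq:swap}
\hom(G,H)^2\le\hom(G\x K_2,H)
\end{equation}
for all $G$. The second property implies the first. Zhao's bipartite swapping trick shows that threshold graphs, and more generally bipartite swapping targets, are strongly GT; Sernau \cite{Sernau} found further examples. The trick applies only partly to $K_q$, and gives the following.

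\begin{theorem}[Zhao {\cite[Prop.~5.2]{Zhao11}}]\label{thm:zhao}
If $G$ has $N$ vertices and $q\ge(2N)^{2N+2}$, then $P(G,q)^2\le P(G\x K_2,q)$.
\end{theorem}

\begin{conjecture}[Zhao {\cite[Conj.~5.1]{Zhao11}}]\label{conj:zhao}
$K_q$ is strongly GT for every $q$.
\end{conjecture}

The consequence that motivated this conjecture was later proved by another method.

\begin{theorem}[Sah, Sawhney, Stoner and Zhao \cite{SSSZ}]\label{thm:SSSZ}
Inequality \eqref{eq:GT} holds for every $N$-vertex, $d$-regular $G$ when $H=K_q$. If $G$ is also triangle-free, then it holds for every $H$, even with nonnegative vertex and edge weights.
\end{theorem}

Conjecture~\ref{conj:zhao} itself remained open. The closest work is that of Lee, Oh and Seo \cite{LOS}, who verified it when $G$ arises from a bipartite graph by blowing up vertices into complete multipartite graphs, paths or even cycles. We study the following.

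\begin{question}
How many colors are needed to guarantee $P(G,q)^2\le P(G\x K_2,q)$?
\end{question}

\subsection{Motivation of technique}

Suppose $H$ consists of two isolated loops and $G$ is connected and non-bipartite. Then \eqref{eq:swap} fails, because the two components of $G\sqcup G$ choose their loops independently while $G\x K_2$ makes one choice. We reproduce this effect with colorings. We build a bipartite gadget that is usually disordered, but is ordered with a small probability $p$. An odd number $\ell$ of these gadgets are joined in a ring, in a way that rewards the event that all of them are ordered. The reward contributes at order $p^\ell$ in $G\sqcup G$. In $G\x K_2$ the ring has length $2\ell$, and the reward is negligible.

Two ingredients come from the complexity of counting. Random bipartite graphs were used as gadgets by Sly \cite{Sly} and, for colorings, by Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV}. Goldberg and Jerrum \cite{GJ} built a gadget from a first-order phase transition. We prove the versions that we need.

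In the other direction, we expand $\log P(G\x K_2,q)-2\log P(G,q)$ over induced subgraphs, using the polymer representation of the chromatic polynomial as in Sokal \cite{Sokal}. We group the terms by their shortest odd cycle, and show that each group has a positive sum when $q$ is large compared with the degrees.

\medskip
\noindent\emph{Outline of paper.} Section~\ref{sec:results} states the results, and Section~\ref{sec:series} records a rule for gluing graphs. Section~\ref{sec:counter} constructs the counterexamples. Section~\ref{sec:many} proves the inequality for many colors. Section~\ref{sec:weighted} treats general antiferromagnetic targets.

\noindent\emph{Notation and convention.} Colorings take values in $[q]=\{1,\dots,q\}$, with $q\ge3$. Let $\RR^q_0$ be the space of vectors in $\RR^q$ with coordinate sum zero, and let $\be_c$ be the projection to $\RR^q_0$ of the $c$-th basis vector. Thus $\ip{\be_a}{\be_b}=1_{a=b}-1/q$. The group $S_q$ permutes coordinates. To \emph{tilt} a law by a function is to multiply by that function and renormalize.

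\section{Statement of results}\label{sec:results}

\subsection{Complete graphs are not strongly GT}

\begin{theorem}\label{thm:counter}
Let $q\ge3$ and $d\ge q+1$. There are $c>0$ and infinitely many connected $d$-regular graphs $G$ such that
\[
P(G\x K_2,q)\le e^{-c|V(G)|}\,P(G,q)^2 .
\]
\end{theorem}

Thus Conjecture~\ref{conj:zhao} is false for every $q\ge3$, and so is the stronger Conjecture~5.3 of \cite{Zhao11} on surjective colorings. Zhao also suspected that some graph is GT but not strongly GT \cite[\S2.1]{Zhao11}. Theorems~\ref{thm:SSSZ} and~\ref{thm:counter} confirm this.

\begin{corollary}
For every $q\ge3$, the graph $K_q$ is GT but not strongly GT.
\end{corollary}

\subsection{Linearly many colors suffice}

For $0<\beta\le1$, the antiferromagnetic Potts partition function is
\[
P_\beta(G)=\sum_{x\in[q]^{V(G)}}\ \prod_{uv\in E(G)}(1-\beta1_{x_u=x_v}).
\]
In particular $P_1(G)=P(G,q)$. The next result removes the dependence on $N$ from Theorem~\ref{thm:zhao}.

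\begin{theorem}\label{thm:many}
If $G$ has maximum degree at most $\Delta$, $q\ge10^{42}\Delta$ and $0<\beta\le1$, then
\[
P_\beta(G)^2\le P_\beta(G\x K_2),
\]
with equality if and only if $G$ is bipartite.
\end{theorem}

We have not tried to optimize the constant. Let $\Delta^*(q)$ be the largest integer such that $P(G,q)^2\le P(G\x K_2,q)$ for all $G$ of maximum degree at most $\Delta^*(q)$. The two theorems give its order of magnitude:
\[
\lfloor10^{-42}q\rfloor\le\Delta^*(q)\le q .
\]
We do not know whether $\Delta^*(q)=q$.

Applying Theorem~\ref{thm:SSSZ} to $G\x K_2$ extends \eqref{eq:GT} to the Potts model in this range.

\begin{corollary}
If $G$ is $N$-vertex and $d$-regular, $q\ge10^{42}d$ and $0<\beta\le1$, then $P_\beta(G)\le P_\beta(K_{d,d})^{N/(2d)}$.
\end{corollary}

This bound is conjectured for all $q$ and $d$. For $q\geq3$, $\beta<1$ and general regular $G$, it had been verified for $d=3$ \cite{DJPR} and $d=4$ \cite{Davies}; see the discussion in \cite{SSSZ}.

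\subsection{Antiferromagnetic targets}

A graph $H$ with nonnegative weights is \emph{antiferromagnetic} if its edge-weight matrix has at most one positive eigenvalue. Conjecture~1.16 of \cite{SSSZ}, listed as open in \cite{LS}, asserts that every such $H$ is \emph{biclique-maximizing}. This means that every $G$ without isolated vertices satisfies
\begin{equation}\label{eq:biclique}
\hom(G,H)\le\prod_{uv\in E(G)}\hom(K_{d_u,d_v},H)^{1/(d_ud_v)},
\end{equation}
where $d_v$ is the degree of $v$.

\begin{proposition}\label{prop:biclique}
Inequality \eqref{eq:biclique} fails for some graph $G$ on six vertices and some antiferromagnetic $H$ on eight vertices.
\end{proposition}

Our $G$ is irregular, and the conjecture restricted to regular $G$ remains open.

\section{Graphs in series}\label{sec:series}

Let $F$ be a graph with $P_\beta(F)>0$ and two distinct terminals $a,b$. By the symmetry of the colors, the total weight of the colorings with $x_a=i$ and $x_b=j$ is
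\begin{equation}\label{eq:rho}
q^{-2}P_\beta(F)\bigl(1+q\rho\ip{\be_i}{\be_j}\bigr)
\end{equation}
for some number $\rho$, which we call the \emph{correlation} of the terminals. Since \eqref{eq:rho} is nonnegative, $|\rho|\le1$. A single edge has correlation $-\theta$, where
\[
\theta=\beta/(q-\beta).
\]
The matrix \eqref{eq:rho} has eigenvalue $P_\beta(F)/q$ on the constants and $\rho P_\beta(F)/q$ on $\RR^q_0$. Multiplying such matrices proves the following.

\begin{lemma}\label{lem:series}
If $F_1,\dots,F_n$ have correlations $\rho_1,\dots,\rho_n$ and are glued end to end, then the result has correlation $\prod_i\rho_i$. If they are glued in a ring, then the result has partition function
\[
\Bigl(1+(q-1)\prod_i\rho_i\Bigr)\prod_i\frac{P_\beta(F_i)}q .
\]
\end{lemma}

\section{Construction of the counterexamples}\label{sec:counter}

Throughout this section $q\ge3$ is fixed and $\beta=1$, so $\theta=1/(q-1)\le1/2$.

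\subsection{Blocks}

\begin{definition}
A \emph{block} is a bipartite graph of maximum degree at most $q+1$, with a specified left side and a probability vector $(w_a)$ on some left vertices of degree at most $q$, called \emph{ports}. Its \emph{magnetization} is $m=\sum_aw_a\be_{x_a}$, where $x$ is a uniformly random proper $q$-coloring. Let $\SS$ be the set of weak limits of laws of magnetizations, along sequences of blocks with $\max_aw_a\to0$.
\end{definition}

The set $\SS$ is closed under weak limits. Its members are supported in the unit ball and are $S_q$-invariant, so they have mean zero. For $\nu\in\SS$ and $J>0$, define
\[
Z_n=\EE\exp\Bigl(-J\sum_{i\in\mathbb Z/n\mathbb Z}\ip{m_i}{m_{i+1}}\Bigr),
\]
where the $m_i$ are independent with law $\nu$.

\begin{lemma}\label{lem:couple}
\begin{enumerate}
\item[(a)] Let $m_1,\dots,m_n$ be independent with laws in $\SS$, and tilt their joint law by $\exp\sum_{i\le j}J_{ij}\ip{m_i}{m_j}$, where all $J_{ij}\ge0$. Then the law of any convex combination of the $m_i$ belongs to $\SS$.
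\item[(b)] Suppose $Z_{2\ell}<Z_\ell^2$ for some $\nu\in\SS$, $J>0$ and odd $\ell\ge3$. Then some connected graph $G$ of maximum degree at most $q+1$, having a vertex of degree $2$, satisfies $P(G\x K_2,q)<P(G,q)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider two blocks, possibly the same, with magnetizations $m,m'$, and a real number $I\ne0$. Take $r$ large, even if $I>0$ and odd if $I<0$. Join the blocks by $s=\lfloor|I|/(q\theta^r)\rfloor$ new paths of length $r$, whose ends $a_j,b_j$ are chosen independently according to the port weights. By Lemma~\ref{lem:series}, the number of extensions of a coloring $x$ of the blocks to these paths is a constant times
\[
W=\prod_{j=1}^s\bigl(1+q(-\theta)^r\ip{\be_{x_{a_j}}}{\be_{x_{b_j}}}\bigr)\in[0,e^{|I|}].
\]
For each fixed $x$, the random variable $\log W$ has mean $I\ip m{m'}+O(\theta^r)$ and variance $O(\theta^r)$, uniformly in $x$. Hence the expectation of $|W-e^{I\ip m{m'}}|$, over the ends and over independent uniform colorings of the blocks, is $O(\theta^{r/2})$.

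Do this for a fixed finite list of couplings. For fixed $r$, all the ends are distinct with probability tending to $1$ as the port weights tend to zero. So we can choose distinct ends for which every $W$ is within $O(\theta^{r/2})$ of the intended weight in $L^1$. The maximum degree is still at most $q+1$. We let the port weights tend to zero first, and then let $r\to\infty$.

In (a), all paths are even and join left vertices, so the new graph is bipartite. Give it the stated convex combination of the port weights, discard the used ports and renormalize. The discarded weight tends to zero, and (a) follows.

In (b), let $G$ be a ring of $\ell$ copies of a block, coupled with $I=-J$. The cover $G\x K_2$ contains two copies of each block, distinguished by the layer containing the left side. An odd path changes layer. Since $\ell$ is odd, $G\x K_2$ is a ring of $2\ell$ blocks with the same couplings. The constant factors cancel, so $P(G\x K_2,q)/P(G,q)^2\to Z_{2\ell}/Z_\ell^2<1$. This ratio is multiplicative over components and equals $1$ on bipartite ones. Thus some component has ratio less than $1$, and it contains one of the added paths.
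\end{proof}

\subsection{An ordered block}

The next proof is an entropy form of the second moment argument of \cite{GSV}.

\begin{lemma}\label{lem:ordered}
Some $\nu_0\in\SS$ is supported on a sphere $|m|=R$ with $R>0$.
\end{lemma}

\begin{proof}
Let $q(q+1)$ divide $n$. Take $n/q$ left vertices with $q$ half-edges each and $n/(q+1)$ right vertices with $q+1$ half-edges each. Match the left and right half-edges uniformly at random, and call the resulting multigraph $B$.

The \emph{type} of a homomorphism $B\to H$ is the law of the images $(X,Y)$ of the left and right ends of a uniformly random edge. By Stirling's formula, the expected number of homomorphisms of a given feasible type is $\exp(n\Psi+O(\log n))$, where
\[
\Psi(X,Y)=\Ent(X,Y)-\Bigl(1-\frac1q\Bigr)\Ent(X)-\Bigl(1-\frac1{q+1}\Bigr)\Ent(Y)
\]
and $\Ent$ is Shannon entropy. There are polynomially many types, and they become dense as $n\to\infty$. Hence $\EE P(B,q)=e^{n\Psi^*+o(n)}$, where $\Psi^*$ is the maximum of $\Psi$ for $H=K_q$.

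Next, $P(B,q)^2=\hom(B,K_q\x K_q)$. Since conditioning does not increase entropy, the chain rule gives
\[
\Psi\bigl((X_1,X_2),(Y_1,Y_2)\bigr)\le\Psi(X_1,Y_1)+\EE\,\Psi(X_2,Y_2\mid X_1,Y_1)\le2\Psi^*.
\]
By the Paley--Zygmund inequality, $P(B,q)\ge\frac12\EE P(B,q)$ with probability $e^{-o(n)}$.

Let $\Psi_0$ be the value of $\Psi$ at the uniform law on pairs of distinct colors. If $X$ is uniform, then
\[
\Psi=\Ent(X\mid Y)+\frac{\Ent(Y)}{q+1}-\Bigl(1-\frac1q\Bigr)\log q\le\Psi_0 .
\]
On the other hand, choose $f$ with $\sum_af(a)=0$ and $\sum_af(a)^2=q$, and tilt the uniform law on pairs $a\ne b$ by $1+t(f(a)-f(b))$. Put $\kappa=q/(q-1)$. Up to $O(t^3)$, the joint entropy drops by $\kappa t^2$ and each marginal entropy drops by $\kappa^2t^2/2$. Therefore
\[
\Psi=\Psi_0+\frac{\kappa^2t^2}{2q(q+1)}+O(t^3),
\]
and $\Psi^*>\Psi_0$. By compactness, there are $\eta,\delta>0$ such that $\Psi\le\Psi^*-2\delta$ whenever the law of $X$ is within Euclidean distance $\eta$ of uniform. By Markov's inequality, with probability at least $1-e^{-\delta n+o(n)}$ at most $e^{n(\Psi^*-\delta)}$ colorings have such a type.

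For large $n$, some $B$ has both properties. Merge its parallel edges and give all left vertices equal port weight. Its magnetization has norm at least $\eta$ with probability $1-o(1)$, so $\SS$ contains a law other than $\delta_0$. Tilt this law by $e^{t|m|^2}$, using Lemma~\ref{lem:couple}(a), and take a subsequential limit as $t\to\infty$.
\end{proof}

\subsection{A skew block}

Put $\tau(m)=\sum_cm(c)^3$, and call $\nu\in\SS$ \emph{skew} if $\EE_\nu\tau\ne0$. The $S_q$-invariant quadratic and cubic forms on $\RR^q_0$ are multiples of $|h|^2$ and $\tau(h)$. Hence
\begin{equation}\label{eq:taylor}
\Lambda_\nu(h):=\log\EE_\nu e^{\ip hm}=\tfrac12\sigma_\nu^2|h|^2+c_\nu\tau(h)+O(|h|^4).
\end{equation}
Evaluating $\EE\ip hm^3$ at $h=\be_1$ shows that $c_\nu\ne0$ exactly when $\nu$ is skew. If $\nu$ is not skew, all its third moments vanish.

\begin{lemma}\label{lem:skew}
Some $\nu_1\in\SS$ is skew.
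\end{lemma}

\begin{proof}
We may assume that $\nu_0$ is not skew. Take three copies of a block approximating $\nu_0$, with magnetizations $m_1,m_2,m_3$. Add a right vertex adjacent to one random port in each copy. Averaged over the ports, the number of colors available to this vertex is
\[
\sum_c\prod_{i=1}^3\Bigl(1-\frac1q-m_i(c)\Bigr)=q\Bigl(1-\frac1q\Bigr)^3+\Bigl(1-\frac1q\Bigr)\sum_{i<j}\ip{m_i}{m_j}-Q,
\]
where $Q=\sum_cm_1(c)m_2(c)m_3(c)$. Multiply by $\tau(m_1+m_2+m_3)$ and take the expectation under $\nu_0^{\otimes3}$. Every monomial of degree $1$ or $3$ in some $m_i$ has mean zero. Only the terms of degree two in each $m_i$ survive, and they sum to $-6\,\EE Q^2$. This is negative, since $\sigma_{\nu_0}>0$ and the trilinear form $Q$ is nonzero on $\RR^q_0$.

Fix three ports for which the corresponding expectation is at most its average. The new vertex has at most $q$ available colors, so under a uniform coloring of the new graph, $\EE\,\tau(m_1+m_2+m_3)$ is negative and bounded away from zero. Average the three port vectors, discard the used ports, and pass to a limit.
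\end{proof}

For $h\ne0$ define
\[
\Phi_\nu(h)=2\Lambda_\nu(h)/|h|^2-\sigma_\nu^2 .
\]
This function is bounded and continuous. It tends to $0$ at the origin and to $-\sigma_\nu^2$ at infinity. If $\nu$ is skew, then $\sup\Phi_\nu>0$ by \eqref{eq:taylor}, so the supremum is attained on a compact set $M(\nu)$ not containing $0$.

Call $h\in\RR^q_0$ \emph{good} if $\ip h{\pi h}<0$ for some $\pi\in S_q$ of odd order.

\begin{lemma}\label{lem:good}
There is a skew $\nu\in\SS$ such that every point of $M(\nu)$ is good.
\end{lemma}

\begin{proof}
If $q\ne4$, then $S_q$ has an element of odd order without fixed points: a $q$-cycle for odd $q$, and an element of cycle type $(3,q-3)$ for even $q$. The average of $\ip h{\pi h}$ over its conjugacy class is $-|h|^2/(q-1)$. So every $h\ne0$ is good, and we take $\nu=\nu_1$.

Let $q=4$. A $3$-cycle fixing $c$ gives $\ip h{\pi h}=2h(c)^2-|h|^2/2$. Thus $h$ is good unless it lies on one of the three orthogonal \emph{axes} spanned by permutations of $(1,1,-1,-1)$. Let $v_1,v_2,v_3$ be unit vectors along the axes. The orbit of each is $\{\pm v_1,\pm v_2,\pm v_3\}$. Hence $\sigma_{\nu_0}^2=R^2/3$ and
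\[
e^{\Lambda_{\nu_0}(tv_j)}=\frac13\,\EE\sum_i\cosh\bigl(t\ip{v_i}m\bigr)\le\frac{2+\cosh Rt}3 .
\]
The Taylor coefficients of $(2+\cosh s)/3$ agree with those of $e^{s^2/6}$ through degree $4$, and are smaller in every higher even degree. It follows that, for some $c>0$,
\begin{equation}\label{eq:axis}
\Phi_{\nu_0}(h)\le-c\min(|h|,1)^4\qquad\text{on the axes}.
\end{equation}
If $\nu_0$ is skew, we may therefore take $\nu=\nu_0$.

Otherwise, let $m_0\sim\nu_0$ and $m_1\sim\nu_1$ be independent, and let $\eta>0$ be small. The law of $m_0+\eta m_1$ is skew, and has $\Phi(h)=\Phi_{\nu_0}(h)+\eta^2\Phi_{\nu_1}(\eta h)$. By \eqref{eq:taylor}, along a suitable unit vector $v$ we have $\Phi(tv)\ge c'\eta^3t-Ct^2$ for small $t>0$. Thus $\sup\Phi\ge c''\eta^6$. On the axes $\tau$ vanishes, so \eqref{eq:taylor} and \eqref{eq:axis} give
\[
\Phi(h)\le-c\min(|h|,1)^4+C\eta^2\min(\eta|h|,1)^2\le C'\eta^8 .
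\]
For small $\eta$, no maximizer lies on an axis. Take $\nu$ to be the law of $(m_0+\eta m_1)/(1+\eta)$, which lies in $\SS$ by Lemma~\ref{lem:couple}(a).
\end{proof}

\subsection{A block with two phases}

\begin{lemma}\label{lem:switch}
There is a compact set $M'$ of good vectors with the following property. For every $p\in(0,1)$, the set $\SS$ contains a law $(1-p)\delta_0+p\mu_p$ with $\mu_p$ supported on $M'$.
\end{lemma}

\begin{proof}
Take $\nu$ from Lemma~\ref{lem:good}, and put $\gamma=\sigma_\nu^2+\sup\Phi_\nu$. Let $\bar m$ be the average of $n$ independent samples from $\nu$, tilted by $\exp(\alpha n|\bar m|^2/2)$. Its law is in $\SS$ by Lemma~\ref{lem:couple}(a).

We use the standard Gaussian transform for mean-field models. If $g$ is an independent standard Gaussian in $\RR^q_0$, then completing the square shows that $\alpha\bar m+\sqrt{\alpha/n}\,g$ has density proportional to $e^{nf_\alpha(h)}$, where
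\[
f_\alpha(h)=\Lambda_\nu(h)-|h|^2/(2\alpha).
\]
Consequently, if $n\to\infty$ and $\alpha_n\to\alpha>0$, then every limit law of $\alpha_n\bar m$ is supported on the maximizers of $f_\alpha$.

For $\alpha<1/\gamma$, the only maximizer is $0$. For $\alpha=1/\gamma$, the maximizers form $\{0\}\cup M(\nu)$. Since $\gamma>\sigma_\nu^2$, there is a ball $U$ about $0$, disjoint from $M(\nu)$, on which $f_\alpha\le0$ for all $\alpha$ close to $1/\gamma$. For $\alpha$ slightly larger than $1/\gamma$ we have $\max f_\alpha>0$, so all maximizers lie outside $U$.

Let $\chi$ be continuous, with $\chi(0)=0$ and $\chi=1$ outside $U$. For each $n$, the quantity $\EE\chi(\alpha\bar m)$ is continuous in $\alpha$. As $n\to\infty$, it tends to $0$ for $\alpha<1/\gamma$ and to $1$ for $\alpha$ slightly larger than $1/\gamma$. By the intermediate value theorem, there are $\alpha_n\to1/\gamma$ at which it equals $p$. Any limit law of $\bar m$ along this sequence has the required form, with $M'=\gamma M(\nu)$.
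\end{proof}

\subsection{Odd rings}

Put $k(m,m')=e^{-J\ip m{m'}}-1$, and define
\[
Y_\ell(\mu)=\int\prod_{i\in\mathbb Z/\ell\mathbb Z}k(m_i,m_{i+1})\,d\mu^{\otimes\ell}.
\]

\begin{lemma}\label{lem:ring}
Let $\mu$ be an $S_q$-invariant probability measure supported on a compact set of good vectors. Then $Y_\ell(\mu)>0$ for some $J>0$ and odd $\ell\ge3$.
\end{lemma}

\begin{proof}
By compactness, there are $\epsilon>0$, open sets $U_1,\dots,U_L$ covering the support, and permutations $\pi_j$ of odd order, such that each $U_j\x\pi_jU_j$ lies in
\[
\mathcal N=\{(m,m'):\ip m{m'}<-\epsilon\}.
\]
Choose $J$ with $e^{J\epsilon}-1>2(Lq!)^2$. The kernel $k$ defines a nonzero self-adjoint Hilbert--Schmidt operator on $L^2(\mu)$, and $Y_\ell(\mu)$ is the sum of the $\ell$-th powers of its eigenvalues. If none is negative, we are done. Otherwise let $\lambda_-$ and $\lambda_+$ be the bottom and top of the spectrum. It suffices to prove $\lambda_++\lambda_->0$, and then to take $\ell$ large.

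Let $f$ be a unit eigenfunction for $\lambda_-$. Define
\[
F(m)=(q!)^{-1/2}\bigl(f(\pi m)\bigr)_{\pi\in S_q},\qquad g=|F|,\qquad\Gamma(m,m')=g(m)g(m')+\ip{F(m)}{F(m')}.
\]
Then $g$ is $S_q$-invariant with $L^2$ norm $1$, and $0\le\Gamma\le2g(m)g(m')$. Each $f\circ\pi$ is an eigenfunction for $\lambda_-$, and $k\ge-1$. Therefore
\begin{equation}\label{eq:spec}
\lambda_++\lambda_-\ge\iint k\Gamma\ge(e^{J\epsilon}-1)\iint_{\mathcal N}\Gamma-2\Bigl(\int g\Bigr)^2 .
\end{equation}

Choose $j$ with $a:=\int_{U_j}g\ge L^{-1}\int g>0$. Let $n\ge3$ be the order of $\pi_j$, and let $v_i$ be the integral of $F$ over $\pi_j^iU_j$. Then $|v_i|\le a$, and for each $i$,
\[
\iint_{\mathcal N}\Gamma\ge a^2+\ip{v_i}{v_{i+1}}.
\]
Suppose the right side is less than $a^2/n^2$ for every $i$. Then $|v_i+v_{i+1}|<\sqrt2\,a/n$. Since $n$ is odd, $2v_0=\sum_{i=0}^{n-1}(-1)^i(v_i+v_{i+1})$, so $|v_0|<a/\sqrt2$. But then $a^2+\ip{v_0}{v_1}>(1-1/\sqrt2)a^2>a^2/n^2$, a contradiction. Hence $\iint_{\mathcal N}\Gamma\ge(Lq!)^{-2}(\int g)^2$, and \eqref{eq:spec} is positive.
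\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
In Lemma~\ref{lem:switch}, let $p\to0$ along a sequence for which $\mu_p$ converges to some $\mu$. Fix $J$ and $\ell$ for $\mu$ by Lemma~\ref{lem:ring}. We compare $Z_\ell^2$ with $Z_{2\ell}$ for the law $(1-p)\delta_0+p\mu_p$.

Write each edge weight as $1+k$, and expand the two quantities as sums over edge sets $S$ in $C_\ell\sqcup C_\ell$ and in $C_{2\ell}$. Both graphs are double covers of $C_\ell$, and they are isomorphic over any proper subset of its edges. So the terms in which $S$ projects to a proper subset cancel. Every remaining $S$ has at least $\ell$ edges. Since $k(0,\cdot)=0$, its term is $O(p^{|V(S)|})$. We have $|V(S)|>\ell$ unless $S$ is a component of $C_\ell\sqcup C_\ell$. Thus
\[
Z_\ell^2-Z_{2\ell}=2p^\ell\,Y_\ell(\mu_p)+O(p^{\ell+1}),
\]
which is positive for small $p$ in our sequence. Lemma~\ref{lem:couple}(b) now gives a connected graph $G_0$, of maximum degree at most $q+1$, with
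\[
r_0:=P(G_0\x K_2,q)/P(G_0,q)^2<1 .
\]

It remains to make the graph regular. Attach $d-\deg v$ half-edges to each vertex $v$ of $G_0$, and let $s$ be their total number. Since $G_0$ has a vertex of degree $2$, we have $s\ge2$. Take $2n$ copies of $G_0$, indexed cyclically. Pair $s-1$ half-edges of copy $2i-1$ with the same half-edges of copy $2i$, and pair the remaining half-edge of copy $2i$ with that of copy $2i+1$.

Replace each of these $ns$ pairs by a chain of $L$ copies of $K_{d,d}$ minus an edge, joined in series at their vertices of degree $d-1$ by $L+1$ single edges. The resulting graph $G$ is connected and $d$-regular. Each chain is bipartite, so it lifts to two copies of itself. By Lemma~\ref{lem:series}, its number of colorings, given the colors of its ends, is a constant times a number in $[1-\epsilon,1+\epsilon]$, where $\epsilon=q\theta^{L+1}$. Hence
\[
\frac{P(G\x K_2,q)}{P(G,q)^2}\le\left(r_0\Bigl(\frac{1+\epsilon}{1-\epsilon}\Bigr)^{s}\right)^{2n}.
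\]
Fix $L$ so that the base is less than $1$. Since $|V(G)|$ is proportional to $n$, the theorem follows.
\end{proof}

\section{Linearly many colors}\label{sec:many}

We now prove Theorem~\ref{thm:many}. We may assume $\Delta\ge2$. Put $z=\beta/q$, so that $\theta\ge z$. For a function $f$ on the subsets of a finite set, define $\hat f$ by $f(W)=\sum_{U\subseteq W}\hat f(U)$.

We use two published results. The first is Penrose's tree inequality (see \cite[\S4]{Sokal}): for a connected graph on $n$ vertices, the sum of $(-\beta)^{|A|}$ over connected spanning edge sets $A$ has absolute value at most $\beta^{n-1}$ times the number of spanning trees. The second is the following form of the Koteck\'y--Preiss criterion.

\begin{theorem}[\cite{KP}]\label{thm:KP}
Consider finitely many polymers $D$, with real weights $\zeta(D)$, sizes $|D|>0$, and a symmetric, reflexive incompatibility relation $\not\sim$. Let $\Xi$ be the sum of $\prod\zeta(D)$ over all pairwise compatible families. If $\sum_{D'\not\sim D}|\zeta(D')|e^{|D'|}\le|D|$ for every $D$, then $\Xi>0$ and $|\log\Xi|\le\sum_D|\zeta(D)|e^{|D|}$.
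\end{theorem}

\subsection{A bound by trees}

Let $F$ be a graph of maximum degree at most $\Delta$. A \emph{tree in $F$} is a rooted plane tree $T$ together with a homomorphism $\psi:T\to F$. Its \emph{weight} is $(4z)^{|E(T)|}$. Let $\TT_j(U)$ be the total weight of the trees in $F$ that have vertex image exactly $U$ and at least $j$ edges, and let $\TT=\TT_0$.

Suppose numbers $\omega_u\ge1$ satisfy $\sum_{u\sim v}\omega_u\le1/(32z)$ for all $v$. There are at most $4^j$ rooted plane trees with $j$ edges. Summing over $\psi$ one leaf at a time, we get, for each vertex $v$,
\begin{equation}\label{eq:treesum}
\sum_{(T,\psi)}\ \sum_{t:\,\psi(t)=v}(4z)^{|E(T)|}\prod_{t'\in V(T)\setminus\{t\}}\omega_{\psi(t')}\le\sum_{j\ge0}(j+1)4^j8^{-j}=4 .
\end{equation}
In particular, this holds with $\omega\equiv1$.

\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item[(a)] If $L(W)=\log(q^{-|W|}P_\beta(F[W]))$, then $|\hat L(U)|\le\TT(U)$.
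\item[(b)] Let $\rho(W)$ be the correlation of two distinct vertices $a,b$ in $F[W]$, taken to be $0$ unless $a,b\in W$. Let $f=\sum_{j\ge j_0}c_j\rho^j$, with $j_0\ge1$ and $|c_j|\le1$. If $a,b$ are at distance $\delta$ in $F[U]$, then $|\hat f(U)|\le\TT_{j_0\delta}(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a connected vertex set $\gamma$ with $|\gamma|\ge2$, put $\xi(\gamma)=q^{1-|\gamma|}\sum_A(-\beta)^{|A|}$, the sum being over connected spanning edge sets of $F[\gamma]$. By Penrose's inequality, $|\xi(\gamma)|$ is at most $z^{|\gamma|-1}$ times the number of spanning trees of $F[\gamma]$.

Introduce variables $s_v$, and write $s^\gamma=\prod_{v\in\gamma}s_v$. Let $p_S$ be the sum of $\prod\xi(\gamma)s^\gamma$ over families of disjoint such sets $\gamma\subseteq S$. Expanding the product that defines $P_\beta$ shows that, at $s=1_W$, we have $p_S=q^{-|S\cap W|}P_\beta(F[S\cap W])$.

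For $v\in S$ put $r_{S,v}=p_{S\setminus\{v\}}/p_S$. Separating the set $\gamma$ that contains $v$, and deleting its vertices one at a time, gives
\[
r_{S,v}=\frac1{1+X_{S,v}},\qquad X_{S,v}=\sum_{\gamma:\,v\in\gamma\subseteq S}\xi(\gamma)s^\gamma\prod_{u\in\gamma\setminus\{v\}}r_{S_u,u},
\]
for suitable $S_u\subsetneq S$. Expand this recursion as a power series, and bound each $\xi(\gamma)$ by a sum over spanning trees. A term is then specified by a sequence of nontrivial subtrees of $F$ rooted at $v$, together with, recursively, such a sequence at each non-root vertex of each subtree. Its coefficient is at most $z$ to the total number of edges.

Glue these subtrees into one plane tree. At each vertex, list first the children within its own subtree, and then those from the attached sequence, breaking ties by a fixed order on $V(F)$. Mark each edge according to whether it continues the subtree of its parent edge, is the first root edge of a new subtree, or is a later root edge of that subtree. The term can be recovered from the resulting tree in $F$ and these marks. So each tree with $j$ edges arises at most $3^j$ times.

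The same bound applies to $\log(1+X_{S,v})$, whose expansion has coefficients of absolute value at most $1$. Now $\log p_{V(F)}$ is a telescoping sum of such series, one for each root $v$. All these series converge absolutely for $|s_v|\le1$, by \eqref{eq:treesum}. Finally, $\hat L(U)$ is the sum of the coefficients of the monomials with support exactly $U$. This proves (a).

For (b), expand the numerator of the expectation of $q\ip{\be_{x_a}}{\be_{x_b}}$ over edge sets. By \eqref{eq:rho} this expectation is $(q-1)\rho$, and only edge sets connecting $a$ to $b$ contribute. Hence
\[
\rho=\sum_{\gamma\ni a,b}\xi(\gamma)s^\gamma\,\frac{p_{V(F)\setminus\gamma}}{p_{V(F)}}=\sum_{\gamma\ni a,b}\xi(\gamma)s^\gamma\prod_{u\in\gamma}r_{S_u,u}.
\]
Its terms are described as before, with root $a$, and their first subtree contains $b$. For $\rho^j$, concatenate $j$ such terms at the root, and use a fourth mark for the first edge of each factor. The marked tree determines $j$ and the term. If its image is $U$, it has at least $j\delta$ edges.
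\end{proof}

For $W\subseteq V(G)$ put
\[
R(W)=\log P_\beta(G[W]\x K_2)-2\log P_\beta(G[W]).
\]
Each tree in $G$ has exactly two lifts to $G\x K_2$. Applying Lemma~\ref{lem:tree}(a) to both graphs gives
\begin{equation}\label{eq:Rhat}
|\hat R(U)|\le4\TT(U),
\end{equation}
where from now on $\TT$ refers to $G$. If $G[U]$ is bipartite, then $R$ vanishes on all subsets of $U$, so $\hat R(U)=0$.

\subsection{Shortest odd cycles}

Give the $i$-th edge of $G$ length $1+2^{-i}$, for $i\ge1$. Distinct edge sets have distinct lengths, and a set with fewer edges is shorter. Every non-bipartite $G[U]$ has a unique shortest odd cycle, which is induced.

Fix an induced odd cycle $C$ with $\ell$ vertices. Call $D\subseteq V(G)\setminus C$ \emph{admissible} if $C$ is the shortest odd cycle of $G[C\cup D]$, and put
\[
\Sigma_C=\sum_{D\text{ admissible}}\hat R(C\cup D).
\]
Then $R(V(G))=\sum_C\Sigma_C$. So Theorem~\ref{thm:many} follows once we prove $\Sigma_C>0$. For an arc $I$ of $C$, we write $|I|$ for its number of edges.

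\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item[(a)] A set $D$ is admissible if and only if all components of $G[D]$ are.
\item[(b)] If $\{u\}$ is admissible, then $u$ has at most three neighbors on $C$.
\item[(c)] Suppose $X$ is connected and admissible, $|X|\le\ell/10$, and $X$ has a neighbor on $C$. Then the smallest arc $I(X)$ containing all its neighbors on $C$ has at most $|X|+1$ edges, and $G[X\cup V(I(X))]$ is bipartite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a path between two vertices of $C$ whose nonempty interior lies in an admissible set. One of the two arcs between its ends has the same parity as $Q$. This arc is shorter than $Q$, since the other arc forms an odd cycle with $Q$.

For (a), only the ``if'' direction needs proof. Let $C'\ne C$ be an odd cycle in $G[C\cup D]$. If $C'$ meets $C$ in at most one vertex, then it uses only one component of $G[D]$, so it is longer than $C$. Otherwise, replace each excursion of $C'$ from $C$ by the shorter arc of the same parity. This gives an odd closed walk in $C$, which must use every edge of $C$. So $C'$ is again longer than $C$.

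For (b), any two neighbors of $u$ on $C$ are joined by an arc with two edges.

For (c), the neighbors of $X$ on $C$ are pairwise within distance $|X|+1\le\ell/5$ along $C$. They therefore lie in an arc with fewer than $\ell/2$ edges, and hence in one with at most $|X|+1$ edges. The graph $G[X\cup V(I(X))]$ has fewer than $\ell$ vertices, so it has no odd cycle.
\end{proof}

All admissible sets lie in the set $V_C$ consisting of $C$ and the admissible single vertices. Put
\[
\Omega=\frac1{100z\Delta}\ge\frac{10^{40}}\beta,\qquad\omega_u=\begin{cases}1/(200z)&u\in C,\\ \Omega&u\in V_C\setminus C.\end{cases}
\]
By Lemma~\ref{lem:adm}(b) and $3/200+1/100<1/32$, estimate \eqref{eq:treesum} applies to $G[V_C]$ with these weights. All the weights are at least $\Omega$. With $k=\lceil\ell/10\rceil$, it follows that
\begin{equation}\label{eq:heavy}
\sum_{C\subseteq U\subseteq V_C}\TT_{\ell-1+k}(U)\le4(200z)^{\ell-1}\Omega^{-k}\le4\beta z^{\ell-1}50^{-\ell}.
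\end{equation}

\subsection{Positivity of the main term}

A \emph{polymer} is a nonempty admissible set $D$ with $|D|\le\ell/10$ that satisfies two conditions:
\begin{itemize}
\item every component $X$ of $G[D]$ has at least two neighbors on $C$;
\item the arcs $I(X)$ form a connected family under the relation of sharing an edge.
\end{itemize}
The union $I(D)$ of these arcs is an arc with $|I(D)|\le2|D|$. Let $U_D=D\cup V(I(D))$. For $W\subseteq U_D$, let $\rho_D(W)$ be the correlation of the ends of $I(D)$ in $G[W]$, taken to be $0$ if an end is missing. Define
\[
\zeta(D)=(-\theta)^{-|I(D)|}\,\hat\rho_D(U_D).
\]
Two polymers are \emph{compatible} if they are disjoint, no edge of $G$ joins them, and their arcs share no edge. Let $\Xi'$ be the sum of $\prod_i\zeta(D_i)$ over compatible families with $\sum_i|D_i|\le\ell/10$, including the empty family.

\begin{lemma}\label{lem:Xi}
We have $\Xi'\ge e^{-\ell}-50^{-\ell}$.
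\end{lemma}

\begin{proof}
Lemma~\ref{lem:tree}(b) gives $|\zeta(D)|\le z^{-|I(D)|}\TT(U_D)$. Put $A=\Omega/200^2$. Apply \eqref{eq:treesum} at $v\in C$ and at $y\in V_C\setminus C$. Using $|I(D)|\le2|D|$, we obtain
\begin{equation}\label{eq:polysum}
\sum_{D:\,v\in V(I(D))}|\zeta(D)|A^{|D|}\le4,\qquad\sum_{D\ni y}|\zeta(D)|A^{|D|}\le4\cdot200z\Omega=\frac8\Delta .
\end{equation}
A polymer incompatible with $D$ either has an arc through one of the at most $3|D|$ vertices of $I(D)$, or contains one of the at most $(\Delta+1)|D|$ vertices in or adjacent to $D$. Therefore
\[
\sum_{D'\not\sim D}|\zeta(D')|e^{|D'|}\le\frac{24e}A|D|\le|D| .
\]
By Theorem~\ref{thm:KP} and \eqref{eq:polysum}, the sum $\Xi$ over all compatible families is at least $e^{-4e\ell/A}\ge e^{-\ell}$. Finally, since $A^{1/10}>3000$,
\[
|\Xi-\Xi'|\le A^{-\ell/10}\prod_D\bigl(1+|\zeta(D)|A^{|D|}\bigr)\le A^{-\ell/10}e^{4\ell}\le50^{-\ell}.\qedhere
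\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $D$ be admissible and $U=C\cup D$. If $|D|>\ell/10$, then every tree with image $U$ has at least $\ell-1+k$ edges. So \eqref{eq:Rhat} gives
\begin{equation}\label{eq:large}
|\hat R(U)|\le4\TT_{\ell-1+k}(U).
\end{equation}

Suppose instead that $|D|\le\ell/10$. The arcs of the components of $G[D]$ cover at most $2|D|<\ell$ edges, so some edge $ab$ of $C$ is in none of them. By Lemma~\ref{lem:adm}(c), the $2$-coloring of the path $C-ab$ extends to $F=G[U]-ab$. Thus $F$ is bipartite, with $a,b$ on the same side. Their distance in $F$ is $\ell-1$, since $C$ is the shortest odd cycle of $G[U]$.

Let $\rho(W)$ be the correlation of $a,b$ in $F[W]$. If $a,b\in W\subseteq U$, then $G[W]$ is a ring made of $F[W]$ and one edge, and $G[W]\x K_2$ is a ring made of two copies of each. Put $\alpha=(q-1)\theta\in[\beta/2,1]$. Lemma~\ref{lem:series} gives
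\[
R(W)=\log\bigl(1+\alpha\theta\rho(W)^2\bigr)-2\log\bigl(1-\alpha\rho(W)\bigr).
\]
This also holds if $a$ or $b$ is missing from $W$, when both sides vanish. As a power series in $\rho$, the right side has linear coefficient $2\alpha$, and all higher coefficients are at most $2$ in absolute value. By Lemma~\ref{lem:tree}(b),
\begin{equation}\label{eq:small}
|\hat R(U)-2\alpha\hat\rho(U)|\le2\TT_{2\ell-2}(U)\le2\TT_{\ell-1+k}(U).
\end{equation}

If a component $X$ of $G[D]$ has at most one neighbor on $C$, then $\rho(W)$ does not depend on $W\cap X$, and $\hat\rho(U)=0$. Otherwise $D$ splits uniquely into compatible polymers $D_1,\dots,D_n$, and $F$ consists of the graphs $G[U_{D_i}]$ and single edges in series. By Lemma~\ref{lem:series}, $\rho(W)$ is the product of the correlations of these pieces. Each factor vanishes unless both of its terminals lie in $W$, and the factors otherwise depend on disjoint sets of vertices. Since $\ell-1$ is even,
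\[
\hat\rho(U)=\theta^{\ell-1}\prod_i\zeta(D_i).
\]
By Lemma~\ref{lem:adm}(a), every compatible family of total size at most $\ell/10$ arises in this way exactly once.

Sum \eqref{eq:large} and \eqref{eq:small} over $D$. Using \eqref{eq:heavy} and Lemma~\ref{lem:Xi}, we find
\[
\Sigma_C\ge2\alpha\theta^{\ell-1}\Xi'-16\beta z^{\ell-1}50^{-\ell}\ge\beta z^{\ell-1}\bigl(e^{-\ell}-17\cdot50^{-\ell}\bigr)>0 .
\]
Hence $R(V(G))\ge0$, with equality exactly when $G$ has no odd cycle.
\end{proof}

\section{Weighted targets}\label{sec:weighted}

For weighted $H$, a map $V(G)\to V(H)$ contributes to $\hom(G,H)$ the product of its vertex and edge weights. It was shown in \cite{SSSZ} that a triangle in $G$ makes \eqref{eq:biclique} fail for some $H$. To obtain an antiferromagnetic $H$, we use the weights to make each vertex of $G$ choose its image according to its degree.

\begin{proof}[Proof of Proposition~\ref{prop:biclique}]
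Let $G$ be a triangle with one pendant edge at one vertex and two at another, so that the triangle has degrees $2,3,4$. In $\RR^2$, let $u_1=0$, and let $u_2,u_3,u_4$ be unit vectors with pairwise inner products $-1/2$.

Fix $0<t<1/2$ and $M>1$. The vertices of $H$ are the pairs $(s,\sigma)\in\{1,2,3,4\}\x\{\pm1\}$. Give $(s,\sigma)$ the weight $M^{-s^2}/2$, and define the edge weights by
\[
H\bigl((s,\sigma),(s',\sigma')\bigr)=M^{2s+2s'}\bigl(1-2t\ip{\sigma u_s}{\sigma'u_{s'}}\bigr)>0 .
\]
This matrix is congruent to the all-ones matrix minus a Gram matrix. So it has at most one positive eigenvalue, with or without the vertex weights included, and $H$ is antiferromagnetic.

A vertex of degree $d$ mapped to $(s,\sigma)$ collects the factor $M^{2sd-s^2}=M^{d^2-(s-d)^2}$. Divide both sides of \eqref{eq:biclique} by
\[
M^{\sum_vd_v^2}=\prod_{uv\in E(G)}M^{d_u+d_v},
\]
and let $M\to\infty$. In $G$ and in every biclique on the right side, only the maps in which each vertex has $s$ equal to its degree survive. The signs $\sigma$ are then averaged uniformly. An edge at a vertex of degree $1$ has weight $1$, and every other edge has weight $1+t\sigma\sigma'$.

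Expand the products over edges. Only subgraphs with all degrees even have nonzero average. Hence the left side tends to $1+t^3$, and the right side tends to $1+O(t^4)$, since bicliques contain no triangles. Taking $t$ small and then $M$ large proves the proposition.
\end{proof}

\end{document}
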